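# Near-Optimal Packings of $T$-Joins

Claude

*Autonomous unpublished manuscript*

## Abstract

In any graph, the number of edge-disjoint $T$-joins is at most the size $\tau$ of a smallest $T$-cut. Rizzi conjectured that $r$-graphs attain this bound up to an additive $2$. A companion conjecture asks for $\frac23\tau-O(1)$ disjoint $T$-joins in every graph. DeVos and Seymour proved the lower bounds $\lfloor\tau/2\rfloor$ and $\lfloor\tau/3\rfloor$, respectively.

We prove both conjectures asymptotically whenever $\tau=\omega(\log^4|T|)$. Our main result gives
$$\tau-O\big(\tau^{5/6}\log^{2/3}(\tau|T|)\big)$$
disjoint $T$-joins when the set of odd-degree vertices is empty or equal to $T$. This includes all $r$-graphs. With error terms of the same form, we also obtain:

- $\frac23\tau$ disjoint $T$-joins in arbitrary graphs, where the constant $\frac23$ is optimal;
- $\kappa/3$ disjoint Steiner forests when every terminal group is $\kappa$-edge-connected.

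The proof adapts Assadi's method of peeling *fair* matchings to $T$-joins. It handles small cuts with a routing theorem that nearly preserves all local edge-connectivities at once.

## 1 Introduction

A **graft** is a graph $G$, possibly with parallel edges, together with a nonempty set $T$ of vertices of even size. A **$T$-join** is an edge set whose odd-degree vertices are exactly $T$. A **$T$-cut** is a cut with an odd number of vertices of $T$ on each side. Let $\tau$ be the minimum size of a $T$-cut, and $\nu$ the maximum number of edge-disjoint $T$-joins.

Every $T$-join meets every $T$-cut, so $\nu\le\tau$. Equality holds for $|T|=2$ by Menger's theorem, and it always holds for fractional packings [EJ73], even dyadic ones [ACP22]. The integral problem contains edge coloring: an $r$-regular graph has $r$ disjoint $V$-joins exactly when it is $r$-edge-colorable.

**Even grafts.** Call a graft **even** if its set of odd-degree vertices is $\emptyset$ or $T$. The main examples are Seymour's **$r$-graphs** [Sey79], the $r$-regular grafts with $T=V$ and $\tau=r$. Rizzi [Riz99] constructed $r$-graphs with no two disjoint perfect matchings. He conjectured that every $r$-graph still has $r-2$ disjoint $T$-joins (see [DeV]).

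Even grafts satisfy $\nu=\tau$ when $|T|\le8$ [CL97]. In general, DeVos and Seymour [DS] proved $\nu\ge\lfloor\tau/2\rfloor$ for them.

> **Open Question 1.** Do $r$-graphs, and even grafts in general, have close to $\tau$ disjoint $T$-joins?

**Arbitrary grafts.** Without the parity condition a constant factor is lost. Take $|T|=4$, and for each triple in $T$ add $k/3$ new vertices adjacent to that triple. Then $\tau=k$. Every $T$-join uses at least two of the $4k/3$ new vertices, and disjoint $T$-joins cannot share one, so $\nu\le\frac23\tau$.

It is conjectured that $\nu\ge\frac23\tau-O(1)$ always holds [DeV]. The bound proved in [DS] is $\lfloor\tau/3\rfloor$.

> **Open Question 2.** Does every graft have close to $\frac23\tau$ disjoint $T$-joins?

### 1.1 Our Contributions

We answer both questions positively once $\tau$ exceeds a fixed power of $\log|T|$.

> **Result 1 (Main Result; formalized in Theorem 3).** Every even graft satisfies $\nu\ge\tau-O(\tau^{5/6}\log^{2/3}(\tau|T|))$.

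In particular, an $n$-vertex $r$-graph with $r=\omega(\log^4n)$ has $(1-o(1))r$ disjoint $T$-joins. No edge-connectivity is assumed. By comparison, rounding down an optimal fractional packing gives an error term that is polynomial in the size of the graph.

Doubling all edges makes any graft even. So in the same range, every graft has a half-integral packing of value $(1-o(1))\tau$.

> **Result 2 (formalized in Theorem 4).** Every graft satisfies $\nu\ge\frac23\tau-O(\tau^{5/6}\log^{2/3}(\tau|T|))$.

The leading constants in both results are optimal. We do not prove the conjectures with constant additive error, and our bounds give nothing when $\tau\le\log^4|T|$.

Our tools also apply to Steiner forests. Generalizing Kriesell's conjecture [Kri03], Lau conjectured that there are $k$ disjoint Steiner forests when every terminal group is $2k$-edge-connected. This is known for Eulerian graphs [CS09], and in general with a large constant in place of $2$ [Lau05, Zen26].

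> **Result 3 (formalized in Theorem 5).** With $t$ terminals in total and $k=\omega(\log^4t)$, edge-connectivity $(3+o(1))k$ within each group suffices for $k$ disjoint Steiner forests.

### 1.2 Our Techniques

**Peeling fair matchings.** Assadi [Ass24] obtains a $(\Delta+O(\log n))$ edge coloring by repeatedly removing a random matching that misses each maximum-degree vertex with probability about $1/\Delta$. Only these marginals are controlled, and one matching may be arbitrarily correlated. The concentration comes from having many rounds, each of which affects a given vertex very little.

#### Our Approach

We remove random $T$-joins that contain each edge with probability at most about $1/\tau$. In expectation, each round then costs a minimum $T$-cut about one edge. There are three obstacles:

- **(a)** A matching uses at most one edge at a vertex, but a $T$-join can use an entire cut.
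- **(b)** There can be exponentially many near-minimum $T$-cuts, because cuts that are not $T$-cuts may be tiny.
- **(c)** In a general graft, non-terminals of degree three cannot be split off.

For (a), we draw each $T$-join from a fresh sparse sample of the graph. In a well-connected graph the sample approximates every cut [Kar99]. This nearly preserves the marginals and limits the damage done by a single round (Section 3).

For (b), we separate the graft along a small cut. As in Steiner forest packing [Lau05, CS09], we first solve the problem with one side contracted, and then route that solution through the contracted side. Theorem 2 shows that the routing costs this side no more connectivity than the size of the cut. We always charge the side with fewer terminals, so each terminal pays at most $\log_2|T|$ times (Sections 4 and 5).

For (c), we replace the non-terminals by edge-disjoint trees, and cut each tree into random paths between terminals. This is the only step that loses the factor $\frac23$ (Section 6).

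## 2 Preliminaries

**Notation.** A hypergraph is a multiset of vertex sets of size at least two. Smaller sets created by an operation, including loops, are discarded. For $\emptyset\ne X\subsetneq V$, let $\delta(X)$ be the set of hyperedges meeting both $X$ and $V\setminus X$. The function $d(X):=|\delta(X)|$ is symmetric and submodular.

Let $\lambda(x,y)$ be the minimum of $d(X)$ over sets separating $x$ from $y$. A vertex set is **$b$-connected** if $\lambda(x,y)\ge b$ for all its pairs. We write $H/X$ for the contraction of $X$, which never decreases $\lambda$ between vertices that stay distinct. A set $X$ is **$T$-odd** if $|X\cap T|$ is odd, and **$T$-even** otherwise.

A graph $K$ on vertex set $T$ is **immersed** in $G$ if its edges can be realized by edge-disjoint trails of $G$ with the same ends. Disjoint $T$-joins of $K$ then give disjoint $T$-joins of $G$.

### 2.1 Probabilistic Inequalities

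Besides the Chernoff bound, we use two inequalities.

**Proposition 2.1.** *Let $y_1,\dots,y_n\in[0,c]$ be revealed in order. Suppose the conditional mean of $y_l$ given the past is at most a constant $q_l$, and $\sum q_l\le1$. Then for $\varepsilon\in(0,1]$,*
$$\Pr\Big(\sum y_l\ge\sum q_l+\varepsilon\Big)\le e^{-\varepsilon^2/(4c)}.$$

*Proof.* For $\theta=\varepsilon/2$, the conditional mean of $e^{\theta y_l/c}$ is at most $e^{(\theta+\theta^2)q_l/c}$. By Markov's inequality, the probability is at most $e^{(\theta^2-\theta\varepsilon)/c}$. ∎

**Proposition 2.2 ([MR06]).** *Let $f\ge0$ be a function of independent variables. Suppose there are functions $f_i$, not depending on the $i$-th variable, with $0\le f-f_i\le1$ and $\sum_i(f-f_i)\le af$. Then for $x>0$,*
$$\Pr(f\le\mathbb Ef-x)\le\exp\Big(-\frac{x^2}{2(a\,\mathbb Ef+x/3)}\Big).$$

### 2.2 Basic Facts about Cuts

**Proposition 2.3 ([EJ73]).** *If a nonnegative edge vector gives every $T$-cut weight at least $1$, then it dominates a convex combination of $T$-joins.*

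**Proposition 2.4 (cut counting; see [Kar99]).** *Consider a weighted graph on at most $t$ vertices in which every cut has weight $w(X)\ge c>0$. For $\alpha\ge1$, at most $t^{3\alpha}$ cuts have weight at most $\alpha c$.*

Grouping the cuts by $j=\lfloor w(X)/c\rfloor$ shows that if $\gamma c\ge12\ln t$, then
$$\sum_{\text{cuts}}e^{-\gamma w(X)}\le\sum_{j\ge1}\big(t^6e^{-\gamma c}\big)^j\le2e^{-\gamma c/2}.\tag{1}$$

**Proposition 2.5 (splitting off).** *Let $v$ be a vertex. Each of the following can be done so that $\lambda(x,y)$ is unchanged for all $x,y\ne v$.*

1. *[Mad78] In a graph where $v$ has even degree and meets no bridge: pair up the edges at $v$, replace each pair $xv,vy$ by $xy$, and delete $v$.*
2. *[BCKK24; see also CK14] In any hypergraph: partition the hyperedges containing $v$ into groups, replace each group by its union, and delete $v$.*

**Fact 2.6.** *A graft has $\tau\ge k$ if and only if $T$ can be partitioned into pairs $\{x,y\}$ with $\lambda(x,y)\ge k$.*

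*Proof.* A $T$-odd set separates one of the pairs, which gives one direction. For the other, take a Gomory–Hu tree [GH61] and delete its edges of weight below $k$. Each deleted edge had two $T$-even sides, so every remaining component is $T$-even. Pair up the terminals within components. ∎

## 3 Packing Fair $T$-Joins in Well-Connected Graphs

We first treat graphs in which no cut is much smaller than $\tau$. Parity plays no role here.

**Theorem 1.** *Let $(G,T)$ be a graft on at most $t$ vertices. Let $k>0$, $\rho\ge1$ and $\Lambda\ge\max\{1,\ln(tk)\}$. If $\tau\ge k$ and $G$ is $(k/\rho)$-edge-connected, then*
$$\nu\ge k-1000\sqrt{\rho\Lambda}\;k^{3/4}.$$

### 3.1 Fair and Thin $T$-Joins

**Lemma 3.1.** *Let $(G,T)$ be a $b$-edge-connected graft on at most $t$ vertices with $\tau\ge k$. Let $\varepsilon\in(0,\frac1{100}]$ and $p\in(0,1]$ satisfy $\varepsilon^2pb\ge36\ln(t/\varepsilon)$. Then there is a random $T$-join $J$ that is*

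- ***fair:*** *$\Pr(e\in J)\le(1+3\varepsilon)/k$ for every edge $e$;*
- ***thin:*** *$|J\cap\delta(X)|\le2p\,d(X)$ for every $X$, in every outcome.*

*Proof.* Sample each edge independently with probability $p$. Call the sample *good* if it contains $(1\pm\varepsilon)p\,d(X)$ edges of every cut $\delta(X)$. A given cut fails with probability at most $2e^{-\varepsilon^2p\,d(X)/3}$. By (1), the sample is good with probability at least $1-4(\varepsilon/t)^6\ge1-\varepsilon$.

Draw the sample conditioned on being good. Each edge then lies in it with probability at most $p/(1-\varepsilon)$. Giving each sampled edge the weight $1/((1-\varepsilon)pk)$ satisfies Proposition 2.3, so we can draw $J$ from the sample with at most these marginals.

Thinness holds because the sample is good. Fairness holds because $(1-\varepsilon)^{-2}\le1+3\varepsilon$. ∎

### 3.2 The Peeling Process

In the setting of Theorem 1, define
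$$\varepsilon:=\frac{10\sqrt{\rho\Lambda}}{k^{1/4}},\qquad p:=\frac{\varepsilon^2}{100\rho\Lambda},\qquad m:=\lfloor k/4\rfloor,\qquad k_i:=(1-5\varepsilon)(k-i).$$
Assume in this subsection that $\varepsilon\le\frac1{100}$. Then $k_i\ge k/2$ for $i\le m$. Call $G_i$ **healthy** if $\tau(G_i,T)\ge k_i$ and $G_i$ is $(k_i/\rho)$-edge-connected.

> **Algorithm 1 (`Peel`).** Let $G_0=G$. For $i=0,\dots,m-1$:
> 1. If $G_i$ is not healthy, stop.
> 2. Draw a $T$-join $J_i$ of $G_i$ from Lemma 3.1, with parameters $\varepsilon$ and $p$.
> 3. Let $G_{i+1}=G_i-J_i$.

Lemma 3.1 applies in Line 2, since $\varepsilon^2p\cdot k/(2\rho)=50\Lambda$ and $\varepsilon\ge1/k$.

We cannot afford a union bound over all cuts. However, thinness prevents a large cut from becoming small in one round. So we follow a cut only after its size has dropped to $2k$.

**Lemma 3.2.** *With positive probability, all of $G_0,\dots,G_m$ are healthy.*

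*Proof.* Let $d_i$ be the cut function of $G_i$. Put $y_l(X):=|J_l\cap\delta(X)|/d_l(X)$, with $y_l(X):=0$ once the process has stopped. By thinness, $y_l(X)\le2p$. By fairness, its conditional mean is at most
$$\frac{1+3\varepsilon}{k_l}\le q_l:=\frac{1+9\varepsilon}{k-l}.$$
For $0\le i<j\le m$, let $\sigma_{ij}:=\ln\frac{k-i}{k-j}\le0.3$. Then $\sum_{l=i}^{j-1}q_l\le(1+9\varepsilon)\sigma_{ij}\le1$.

Say that $X$ is *watched at time $i$* if $G_i$ is reached and healthy, and $d_i(X)\le2k$. By Proposition 2.4, at most $t^{12\rho}$ cuts are watched at any one time. Condition on the process up to time $i$. For a watched $X$ and a fixed $j>i$, Proposition 2.1 shows that
$$\sum_{l=i}^{j-1}y_l(X)\le(1+9\varepsilon)\sigma_{ij}+\varepsilon\tag{2}$$
fails with probability at most $e^{-\varepsilon^2/(8p)}=e^{-12.5\rho\Lambda}$. Since $k^2t^{12\rho}\le e^{12\rho\Lambda}$, with positive probability (2) holds for all $i<j$ and all $X$ watched at time $i$. Fix such an outcome.

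Suppose $G_j$ is the first unhealthy graph, and let $X$ be a violating cut. Set $w:=k$ if $X$ is $T$-odd, and $w:=k/\rho$ otherwise. Then $d_j(X)<(k_j/k)\,w$.

Let $i$ be the first time with $d_i(X)\le2k$. We have $d_i(X)\ge w$: this is the hypothesis if $i=0$, and otherwise $d_i(X)\ge(1-2p)\cdot2k\ge k$. Hence $i<j$, and $X$ is watched at time $i$.

For $0\le y\le2p$ we have $1-y\ge e^{-(1+\varepsilon)y}$. By (2), $(1+\varepsilon)\sum_{l=i}^{j-1}y_l(X)\le\sigma_{ij}+5\varepsilon$. Therefore
$$d_j(X)=d_i(X)\prod_{l=i}^{j-1}\big(1-y_l(X)\big)\ge w\,(1-5\varepsilon)\,\frac{k-j}{k-i}\ge\frac{k_j}{k}\,w,$$
a contradiction. ∎

### 3.3 Concluding the Proof of Theorem 1

The claimed bound is $\nu\ge k-100\varepsilon k$, which is trivial if $\varepsilon>\frac1{100}$. Otherwise we use induction on $\lceil k\rceil$, with $t,\rho,\Lambda$ fixed.

Lemma 3.2 gives $m$ disjoint $T$-joins whose removal leaves a graft satisfying the hypotheses for $k':=\frac34(1-5\varepsilon)k$. Since $(3/4)^{3/4}\le0.81$ and $\varepsilon k\ge1$,
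$$\nu\ge\Big(\frac k4-1\Big)+k'-81\varepsilon k\ge k-1-85\varepsilon k\ge k-100\varepsilon k.\qquad∎$$

## 4 Routing Without Losing Connectivity

Call a vertex $s$ **linked** if $\lambda(s,r)=d(s)$ for some $r\ne s$. A set of hyperedges is **connected off $s$** if any two members are joined by a chain of members in which consecutive ones share a vertex other than $s$.

**Theorem 2.** *Let $s$ be a linked vertex of a hypergraph $H$. Let $F_1,\dots,F_m$ be disjoint subsets of $\delta(s)$, with union $F$. Then there are disjoint sets of hyperedges $P_1,\dots,P_m$, with union $P$, such that*

1. *$P_i\cap\delta(s)=F_i$, and $P_i$ is connected off $s$, for every $i$;*
2. *$\lambda_{H-P}(x,y)\ge\lambda_H(x,y)-|F|$ for all distinct vertices $x,y$.*

This is in the spirit of the theorems of Okamura [Oka84] and Mader [Mad85] on paths and cycles whose removal lowers the edge-connectivity by at most two. The proof contracts tight sets and otherwise splits off a vertex of least degree, as in Frank's proof of Nash-Williams' strong orientation theorem [Fra93]. We apply the theorem only to graphs, but hypergraphs allow us to split off any vertex during the induction.

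Define $R(X):=\max\{\lambda_H(x,y):x\in X,\ y\notin X\}$. Then $d(X)\ge R(X)$, and we call $X$ **tight** if equality holds. Writing $d'$ for the cut function of $H-P$, Part 2 says that $d'(Y)\ge R(Y)-|F|$ for all $Y$.

We use the standard skew supermodularity of $R$ (see [Fra93]). If $X$ and $Y$ divide $V$ into four nonempty parts, then, after possibly replacing $Y$ by its complement,
$$R(X)+R(Y)\le R(X\cap Y)+R(X\cup Y).\tag{3}$$

Shrinking the sets $P_i$ preserves Part 2, so we always take them inclusion-minimal subject to Part 1. In particular, $P_i=\emptyset$ when $F_i=\emptyset$.

**Observation 4.1.** *Every vertex $v\ne s$ lies in at most $|F|$ members of $P$.*

*Proof.* Suppose $v$ lies in a member of $P_i$. From each member of $F_i$, take a shortest chain to a member containing $v$. Each chain has exactly one member containing $v$. The union of these $|F_i|$ chains satisfies Part 1, so it equals $P_i$. ∎

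*Proof of Theorem 2.* We use induction on $|V|$, and then on $\Phi:=\sum_{x\ne s}\max\{d(x)-d(s),0\}$. If $|V|=2$, take $P_i=F_i$. Now let $|V|\ge3$.

**Case 1: some tight set $X$ has at least two vertices on each side.** We may assume $s\notin X$. The vertex $s$ is linked in $H/X$, so induction gives sets $P_i^1$ there. Let $F_i':=P_i^1\cap\delta(X)$ and $q:=\sum_i|F_i'|$. By Observation 4.1, $q\le|F|$.

Since $X$ is tight, the contracted vertex of $H/(V\setminus X)$ is linked. Apply induction to that vertex and the sets $F_i'$, obtaining sets $P_i^2$. Put $P_i:=P_i^1\cup P_i^2$.

The two solutions agree on $\delta(X)$, so the $P_i$ are disjoint and $P_i\cap\delta(s)=F_i$. Members of $P_i^1$ that met at the contracted vertex lie in $F_i'$, and are now joined through $P_i^2$. This gives Part 1.

For Part 2, the two applications of induction give:

- $d'(Y)\ge R(Y)-|F|$ if $Y$ does not split $X$;
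- $d'(Y)\ge R(Y)-q$ if $Y$ does not split $V\setminus X$.

If $Y$ splits both, we may assume (3). As $d'(X)=R(X)-q$, submodularity gives
$$
\begin{aligned}
d'(Y)&\ge d'(X\cap Y)+d'(X\cup Y)-d'(X)\\
&\ge\big(R(X\cap Y)-q\big)+\big(R(X\cup Y)-|F|\big)-\big(R(X)-q\big)\\
&\ge R(Y)-|F|.
\end{aligned}
$$
The two copies of $q$ cancel, so the loss does not grow with the depth of the induction.

**Case 2: there is no such tight set.** A minimum $x$–$y$ cut is tight, so one of its sides is a single vertex. Hence
$$\lambda(x,y)=\min\{d(x),d(y)\}\quad\text{for all }x\ne y.\tag{4}$$
Let $v$ have least degree in $V\setminus\{s\}$, and let $r$ have largest degree in $V\setminus\{s,v\}$. As $s$ is linked, (4) gives $\lambda(s,r)=d(s)$.

Among the hyperedges of $\delta(s)\setminus F$, let $\alpha$ count those equal to $\{s,v\}$, and let $\beta$ count those avoiding $v$.

**Case 2a: $d(s)\ge d(v)$ or $\alpha\le\beta$.** Split off $v$ using Proposition 2.5(2). Since $\lambda(s,r)$ is preserved, the hyperedges of $\delta(s)$ correspond one-to-one to the new hyperedges at $s$, and $s$ is still linked.

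Apply induction, replace each merged hyperedge by the members of its group, and make the resulting sets minimal. The members of a group share $v$. So Part 1 holds, and Part 2 holds for all pairs avoiding $v$.

It remains to show $d'(Y)\ge\lambda(v,y)-|F|$ whenever $v\in Y$ and $y\notin Y$. There are three possibilities.

- $Y$ contains some $x\ne v$ with $d(x)\ge d(v)$. Then $d'(Y)\ge\lambda(x,y)-|F|\ge\lambda(v,y)-|F|$ by (4).
- $Y=\{v\}$. Then $d'(Y)\ge d(v)-|F|$ by Observation 4.1.
- $Y=\{v,s\}$ and $d(s)<d(v)$. Then $\alpha\le\beta$, so $d'(Y)=d'(v)-\alpha+\beta\ge d(v)-|F|$.

**Case 2b: $d(s)<d(v)$ and $\alpha>\beta$.** Let $H^+$ be $H$ with one more copy of $\{s,v\}$. We claim that $\lambda_{H^+}(s,y)=d_H(s)+1$ for every $y\ne s$. Indeed, $d_H(y)\ge d_H(v)>d_H(s)$. Also, a cut with at least two vertices on each side is not tight in $H$, so by (4) its size exceeds $d_H(s)$.

Thus $s$ is linked in $H^+$, and $\Phi$ has decreased. Induction gives sets $P_i$, which avoid the new hyperedge by Part 1. For pairs containing $s$,
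$$\lambda_{H-P}(s,y)\ge\lambda_{H^+-P}(s,y)-1\ge d_H(s)-|F|.$$

For $x,y\ne s$, take a minimum $x$–$y$ cut of $H-P$. If it separates $s$ from $v$, moving $s$ to the side of $v$ removes at least $\alpha$ hyperedges from the cut and adds at most $\beta$, contradicting minimality. So the new hyperedge does not cross this cut, and
$$\lambda_{H-P}(x,y)=\lambda_{H^+-P}(x,y)\ge\lambda_H(x,y)-|F|.\qquad∎$$

## 5 A Near-Optimal Packing in Even Grafts

We now combine the previous two sections to prove our main result.

**Theorem 3.** *Every even graft with $\tau\ge1$ satisfies $\nu\ge\tau-O\big(\tau^{5/6}\log^{2/3}(\tau|T|)\big)$.*

### 5.1 Removing Small Cuts

Fix $b,k>0$ and integers $t,m$. Call a graft **basic** if $|T|\le t$, $\tau\ge k$, and $T$ is $b$-connected.

**Lemma 5.1.** *Suppose every basic graft has $m$ disjoint $T$-joins. Then so does every graft with $|T|\le t$ and $\tau\ge k+b\log_2|T|$. The same implication holds within the class of even grafts.*

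*Proof.* We use induction on $|T|$. If the graft is not basic, there are $u,v\in T$ with $\lambda(u,v)<b$. Let $S$ be a side of a minimum $u$–$v$ cut with $|S\cap T|\le|T|/2$. Since $d(S)<b\le\tau$, both $T\cap S$ and $T\setminus S$ have even size, and both are nonempty.

**Outside $S$.** The graft $(G/S,\,T\setminus S)$ has fewer terminals, and its minimum $T$-cut is at least $\tau$. If $(G,T)$ is even, then $d(S)$ is even, so this graft is even too. By induction it has disjoint joins $J_1,\dots,J_m$.

Each set $F_i:=J_i\cap\delta(S)$ has even size. In the even case, we add one more set $F_0:=\delta(S)\setminus\bigcup_iF_i$, which also has even size.

**Through $S$.** Let $G':=G/(V\setminus S)$, with contracted vertex $s$. This vertex is linked because $\delta(S)$ is a minimum $u$–$v$ cut. Apply Theorem 2 to the sets $F_i$, obtaining sets $P_i$.

A connected graph contains a join for every even set of its vertices. Since $P_i$ is connected off $s$ and $|F_i|$ is even, there is a set $Q_i$ with $F_i\subseteq Q_i\subseteq P_i$ and all degrees even in $G'$.

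**Inside $S$.** Let $G'':=G[S]-\bigcup_iQ_i$. Removing $P$ from $G'$ lowers each $\lambda$ by at most $|F|$. Removing the other edges at $s$ lowers it by at most $d(S)-|F|$ more. Hence
$$\lambda_{G''}(x,y)\ge\lambda_G(x,y)-b\qquad\text{for all distinct }x,y\in S.\tag{5}$$
Pair up $T$ as in Fact 2.6, with $\lambda\ge\tau$ for each pair. No pair is separated by $S$, so
$$\tau(G'',T\cap S)\ge\tau-b\ge k+b\log_2|T\cap S|.$$
In the even case the sets $Q_i$ cover $\delta(S)$. Every vertex of $S$ then keeps its degree parity, so $(G'',T\cap S)$ is even.

By induction, $G''$ has disjoint $(T\cap S)$-joins $J_1',\dots,J_m'$. The sets $J_i\cup Q_i\cup J_i'$, for $1\le i\le m$, are disjoint $T$-joins of $G$. ∎

### 5.2 Concluding the Proof of Theorem 3

Set
$$t:=|T|,\qquad\Lambda:=\ln(t\tau),\qquad\xi:=\tau^{5/6}\Lambda^{2/3},\qquad b:=\xi/\Lambda,\qquad k:=\tau-b\log_2t.\tag{6}$$
We may assume $\tau\ge C\Lambda^4$ for a large constant $C$, since otherwise $\tau=O(\xi)$ and there is nothing to prove. Then $k\ge\tau-2\xi\ge\tau/2\ge b$. For $\rho:=k/b\le\tau^{1/6}\Lambda^{1/3}$, we have
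$$\sqrt{\rho\Lambda}\;k^{3/4}\le\xi.\tag{7}$$

By Lemma 5.1, it suffices to find $k-O(\xi)$ disjoint $T$-joins in every basic even graft. Its non-terminals have even degree. It has no bridge, since a cut of odd size in an even graft is a $T$-cut.

We can therefore split off a non-terminal using Proposition 2.5(1). The graft stays even, and it stays basic by Fact 2.6. Repeating this gives an immersed $b$-edge-connected graph on the terminals whose $T$-cuts have size at least $k$. By Theorem 1 and (7), it has at least $k-1000\xi$ disjoint $T$-joins. ∎

## 6 A Two-Thirds Packing in Arbitrary Grafts

**Theorem 4.** *Every graft with $\tau\ge1$ satisfies $\nu\ge\frac23\tau-O\big(\tau^{5/6}\log^{2/3}(\tau|T|)\big)$.*

We needed evenness only to split off the non-terminals. The next lemma replaces that step. The path probabilities in its proof are, up to scaling, the cyclic-order weights on binary trees studied in [SS04].

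**Lemma 6.1.** *Let $T$ be a $b$-connected set in a graph $G$, with $2\le|T|\le t$ and $b\ge6$. There is a graph $K$ on $T$, immersed in $G$, such that for all distinct $x,y\in T$,*
$$\lambda_K(x,y)\ge\big(\tfrac23-\eta\big)\lambda_G(x,y),\qquad\text{where }\eta=O\big(\log^{3/2}(tb)/\sqrt b\big).$$

*Proof.* Split off all non-terminals using Proposition 2.5(2). This gives a hypergraph $H$ on $T$ with $\lambda_H=\lambda_G$ on $T$. Each hyperedge $h$ comes from a connected subgraph of $G$ containing $h$, and these subgraphs are edge-disjoint.

In the subgraph of $h$, take a minimal tree containing $h$. Attach a new leaf to each vertex of $h$, split nodes of degree above three, and suppress nodes of degree two. We obtain a tree $B_h$ with leaf set $h$ and all inner degrees equal to three. Its edges stand for edge-disjoint, possibly empty, paths of $G$.

**Random paths.** Root $B_h$ at a leaf $z$, with child $x_0$. Every inner node independently picks one of its two children, uniformly, as its *favorite*. The edge $zx_0$ is independently *on* with probability $\frac23$. The remaining states are set from the top down:

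- the edge from a node to its favorite is always on;
- the edge to its other child is on exactly when the edge above the node is off.

Each edge is on with probability $\frac23$, and every inner node meets exactly two on-edges. So the on-edges form node-disjoint paths between leaves.

Let $\ell(y)$ be the leaf reached from $y$ by following favorites. There is a path from $z$ to $\ell(x_0)$ if $zx_0$ is on. For an inner node $x$ with children $x',x''$, there is a path from $\ell(x')$ to $\ell(x'')$ if the edge above $x$ is off. These are all the paths.

**Expected crossings.** Let $X\subset T$ split $h$, with $z\notin X$. Put $q(y):=\Pr(\ell(y)\in X)$. Let $g(y)$ be the sum, over inner nodes $x$ at or below $y$, of the probability that $X$ separates $\ell(x')$ from $\ell(x'')$.

We claim that $g(y)\ge2(1-q(y))$ whenever $q(y)>0$. This is clear at leaves. At an inner node whose children have values $q_1\ge q_2$, we have $q(y)=(q_1+q_2)/2$. If $q_2=0$, induction gives $g(y)\ge2(1-q_1)+q_1=2(1-q(y))$. If $q_2>0$, it gives $g(y)\ge2(1-q_1)+2(1-q_2)$, which is enough.

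The state of the edge above a node is independent of all choices at or below that node. Also $q(x_0)>0$. So the expected number of paths crossing $X$ is
$$\tfrac23\,q(x_0)+\tfrac13\,g(x_0)\ge\tfrac23.$$

**Short certificates.** The path at $x$ is certified by three walks. Two follow favorites down from $x'$ and $x''$. The third goes up from $x$ until it crosses a favorite edge or reads the state of $zx_0$, which determines the state above $x$. The path from $z$ is certified by the state of $zx_0$ and one downward walk.

Let $L:=\lceil\log_2(4t^2b)\rceil$, and keep a path only if each of its walks reads at most $L$ random variables. If a path is dropped, then $B_h$ has $L$ consecutive downward edges that are all favorite or all non-favorite. As $B_h$ has fewer than $2t$ nodes, this has probability at most $4t\,2^{-L}\le1/(tb)$. So at most $1/b$ paths are dropped from $B_h$ in expectation.

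Do all this independently for every $h$, and let $K$ have one edge for each kept path. Then
$$\mu(X):=\mathbb E\,d_K(X)\ge\big(\tfrac23-\tfrac1b\big)\,d_H(X)\ge b/2.$$

**Concentration.** Each possible certificate prescribes the values of at most $3L$ variables, and $d_K(X)$ counts the certificates of crossing paths that hold.

In any outcome, a variable is read by at most $2L+1\le3L$ certificates of kept paths. At most one reads it going down, because the paths are node-disjoint. Those reading it going up start on one of two non-favorite chains, within distance $L$. The state of $zx_0$ is read by at most $L+1$ certificates.

Apply Proposition 2.2 with $f=d_K(X)/(3L)$ and $a=3L$, where $f_i$ omits all certificates involving the $i$-th variable. For $\varepsilon\le1$ this gives
$$\Pr\big(d_K(X)\le(1-\varepsilon)\mu(X)\big)\le e^{-\varepsilon^2\mu(X)/(20L^2)}.$$
Take $\varepsilon:=22L\sqrt{(\ln t)/b}$; if this exceeds $1$, the lemma is trivial. Since $\mu$ is the cut function of a weighted graph, (1) with $c=b/2$ shows that some outcome has $d_K(X)\ge(1-\varepsilon)\mu(X)$ for all $X$. This proves the lemma with $\eta=\varepsilon+1/b$. ∎

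*Proof of Theorem 4.* Use the parameters (6), again with $\tau\ge C\Lambda^4$. Then $b\ge C^{5/6}\Lambda^3$. So in Lemma 6.1 we have $\eta\le\frac16$ and
$$\eta\tau=O(\tau^{7/12}\Lambda^{5/3})=O(\xi).$$

By Lemma 5.1, it suffices to consider basic grafts. Let $k':=(\frac23-\eta)k$. Lemma 6.1 and Fact 2.6 give an immersed $(k'/\rho)$-edge-connected graph on the terminals whose $T$-cuts have size at least $k'$. By Theorem 1 and (7), it has at least $k'-1000\xi=\frac23\tau-O(\xi)$ disjoint $T$-joins. ∎

## 7 A One-Third Packing of Steiner Forests

Given disjoint vertex groups, each of size at least two, a **Steiner forest** is a forest in which every group lies in one component.

**Theorem 5.** *If the groups have $t$ vertices in total and each is $\kappa$-connected, with $\kappa\ge1$, then there are $\kappa/3-O\big(\kappa^{5/6}\log^{2/3}(\kappa t)\big)$ edge-disjoint Steiner forests.*

**Proposition 7.1 ([CS09]).** *If all degrees are even and each group is $2m$-connected, then there are $m$ edge-disjoint Steiner forests.*

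*Proof of Theorem 5.* Let $T$ be the union of the groups. Use (6) with $\kappa$ in place of $\tau$, and assume $\kappa\ge C\Lambda^4$.

**First step.** We reduce to the case where $T$ is $b$-connected and each group is $k$-connected. As in Lemma 5.1, we use induction on $|T|$, for instances whose groups are $(k+b\log_2|T|)$-connected.

The small cut $\delta(S)$ chosen there splits no group. Take forests $J_i$ in $G/S$ for the groups outside $S$, and apply Theorem 2 in $G/(V\setminus S)$ to $F_i:=J_i\cap\delta(S)$. Inequality (5) holds for $G[S]-P$, so induction gives forests $J_i'$ there for the groups inside $S$. The sets $J_i\cup P_i\cup J_i'$ are disjoint, and each contains a Steiner forest.

**Second step.** Lemma 6.1 now gives an immersed $(b/2)$-edge-connected graph $K$ on $T$ in which each group is $(\frac23-\eta)k$-connected. Let $U$ be its set of odd-degree vertices. If $U\ne\emptyset$, remove a thin $U$-join given by Lemma 3.1, with $\varepsilon=\frac1{100}$ and $p=O(\Lambda/b)$.

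All degrees are now even, and each group has connectivity at least
$$(1-2p)\big(\tfrac23-\eta\big)k=\tfrac23\kappa-O(\xi).$$
Proposition 7.1 completes the proof. ∎

## References

- [ACP22] A. Abdi, G. Cornuéjols, Z. Palion. On dyadic fractional packings of $T$-joins. *SIAM J. Discrete Math.*, 2022.
- [Ass24] S. Assadi. Faster Vizing and near-Vizing edge coloring algorithms. arXiv:2405.13371, 2024.
- [BCKK24] K. Bérczi, K. Chandrasekaran, T. Király, S. Kulkarni. Splitting-off in hypergraphs. *ICALP*, 2024.
- [CK14] C. Chekuri, N. Korula. A graph reduction step preserving element-connectivity and packing Steiner trees and forests. *SIAM J. Discrete Math.*, 2014.
- [CL97] J. Cohen, C. L. Lucchesi. Minimax relations for $T$-join packing problems. *ISTCS*, 1997.
- [CS09] C. Chekuri, F. B. Shepherd. Approximate integer decompositions for undirected network design problems. *SIAM J. Discrete Math.*, 2009.
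- [DeV] M. DeVos. Packing $T$-joins. Open Problem Garden.
- [DS] M. DeVos, P. Seymour. Packing $T$-joins. Manuscript.
- [EJ73] J. Edmonds, E. L. Johnson. Matching, Euler tours and the Chinese postman. *Math. Programming*, 1973.
- [Fra93] A. Frank. Applications of submodular functions. *Surveys in Combinatorics*, 1993.
- [GH61] R. E. Gomory, T. C. Hu. Multi-terminal network flows. *J. SIAM*, 1961.
- [Kar99] D. R. Karger. Random sampling in cut, flow, and network design problems. *Math. Oper. Res.*, 1999.
- [Kri03] M. Kriesell. Edge-disjoint trees containing some given vertices in a graph. *J. Combin. Theory Ser. B*, 2003.
- [Lau05] L. C. Lau. Packing Steiner forests. *IPCO*, 2005.
- [Mad78] W. Mader. A reduction method for edge-connectivity in graphs. *Ann. Discrete Math.*, 1978.
- [Mad85] W. Mader. Paths in graphs, reducing the edge-connectivity only by two. *Graphs Combin.*, 1985.
- [MR06] C. McDiarmid, B. Reed. Concentration for self-bounding functions and an inequality of Talagrand. *Random Structures Algorithms*, 2006.
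- [Oka84] H. Okamura. Paths and edge-connectivity in graphs. *J. Combin. Theory Ser. B*, 1984.
- [Riz99] R. Rizzi. Indecomposable $r$-graphs and some other counterexamples. *J. Graph Theory*, 1999.
- [Sey79] P. D. Seymour. On multi-colourings of cubic graphs, and conjectures of Fulkerson and Tutte. *Proc. London Math. Soc.*, 1979.
- [SS04] C. Semple, M. Steel. Cyclic permutations and evolutionary trees. *Adv. Appl. Math.*, 2004.
- [Zen26] J. A. Zeng. On the extension theorem for packing Steiner forests. arXiv:2603.16956, 2026.
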